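\documentclass{amsart}
\usepackage{amssymb}
\title{On the Hochschild homology of $E_2$-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\Proof{\medskip\noindent{\bf Proof: }}
\def\qed{\hfill$\square$\medskip}
\def\C{\mathcal{C}}
\def\I{\mathcal{I}}
\def\A{\mathcal{A}}
\def\N{\mathcal{N}}
\def\hC{\widehat{\mathcal{C}}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\HH}{HH}

\begin{document}
\maketitle

\section{Introduction}

The redshift conjecture of Ausoni and Rognes \cite{ar} predicted that algebraic
$K$-theory raises chromatic height by one. For commutative ring spectra, the lower
bound was proved by Burklund, Schlank and Yuan \cite{bsy}. It fails for rigid
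symmetric monoidal categories, by work of Ramzi \cite{ramzi}, who points out that
the case of $E_m$-rings, $m\geq 2$, remains of interest. For $m=2$, we know of no
published answer even to a much more primitive question: can a non-zero $E_2$-ring
have trivial $K$-theory, or trivial Hochschild homology? In this paper we show that
it cannot if its Hochschild dimension is finite. The result holds in every
characteristic and at every chromatic height.

\vspace{3mm}
The difficulty is the lack of a trace. A commutative ring is a retract of its
Hochschild homology, and the retraction assigns to a perfect module its dimension.
Perfect modules over an $E_2$-ring form a monoidal category with duals, but an
endomorphism of an object $X$ can be closed up to a scalar only after $X$ has been
identified with its double dual. The $E_2$-structure provides no such
identification. We shall not construct a trace, and will argue indirectly instead.

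\vspace{3mm}
Let $k$ be an $E_\infty$-ring, for example a field or the sphere spectrum. A
$k$-algebra $R$ has {\em finite Hochschild dimension} if the bimodule $R$ lies in the
thick subcategory generated by the bimodules $R\otimes_k W\otimes_k R$, where $W$
ranges over all $k$-modules. Every smooth algebra has this property. Our main result
is the following.

\begin{theorem}
\label{t1}
Let $R$ be an $E_2$-algebra over $k$ of finite Hochschild dimension.
\begin{enumerate}
\item For a $k$-module $N$, we have $N\otimes_k\HH(R/k)=0$ if and only if
$N\otimes_k R=0$. In particular, $\HH(R/k)\neq 0$ if $R\neq 0$.
\item Every homogeneous element of the kernel of $\pi_*R\to\pi_*\HH(R/k)$ is
nilpotent.
\item For a spectrum $E$, if $E\wedge K(R)=0$ then $E\wedge R=0$. In particular,
$K$-theory does not lower the chromatic height of $R$.
\item A finite cell $R$-module whose Euler characteristic is invertible in $\pi_0R$
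generates $\Perf(R)$ as a thick subcategory.
\end{enumerate}
\end{theorem}

An $E_1$-structure does not suffice. The Leavitt algebra $L(1,2)$ over a field is
smooth and non-zero, and its $K$-theory vanishes \cite{abc}. We should also say
plainly where Theorem \ref{t1} falls short. We do not prove that the height
increases, and we do not settle the non-vanishing question for $E_2$-rings of
infinite Hochschild dimension. A different property of cell modules has recently been
established for $E_4$-rings by Chedalavada and Riedel \cite{cr}.

\vspace{3mm}
A basic source of smooth $E_2$-algebras is the cohomology of finite-dimensional local
Hopf algebras. There we obtain the following, with no assumption on the antipode and
no assumption of finite generation of cohomology.

\begin{theorem}
\label{t2}
Let $H$ be a finite-dimensional local Hopf algebra over a field $k$ of
characteristic $p$.
\begin{enumerate}
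\item A finite-dimensional $H$-module of dimension prime to $p$ generates $D^b(H)$ as
a thick subcategory. In particular, it has the same complexity as the trivial module.
\item The sequences $\dim\HH_n(H)$ and $\dim\Ext^n_H(k,k)$ have the same growth. More
precisely, there are constants $c,r$ such that the $n$-th term of either sequence is at
most $c$ times the sum of the terms of the other with indices in $[n-r,n+r]$.
\end{enumerate}
\end{theorem}

When the square of the antipode is inner, both statements are accessible by trace
arguments. For group algebras, (1) follows from the splitting of
$M\otimes M^*\to k$ studied by Benson and Carlson \cite{bc}. Lorenz \cite{lorenz} used
traces under the same hypothesis to prove that the Cartan matrix of a non-semisimple
Hopf algebra is degenerate. Etingof and Ostrik \cite{eo} extended this to finite tensor
categories whose double dual functor is isomorphic to the identity. We obtain
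degeneracy under a different hypothesis in Proposition \ref{pcartan}. For local
algebras without a coproduct, Hochschild homology and cohomology can grow at quite
different rates \cite{be}.

\vspace{3mm}
The proof plays the two multiplications of an $E_2$-ring against each other. One gives
the composition in $\Perf(R)$, and so defines coends. The other gives the tensor
product, and so lets us conjugate one object by another. Taking the coend of all
conjugates produces a functor $\Lambda$ which cannot distinguish an object from its
double dual. If the Hochschild dimension is finite, $\Lambda$ is also built in finitely
many steps from multiples of the identity functor. So the identity functor and the
double dual cannot be orthogonal, whereas the vanishing of Hochschild homology says
that they are.

\vspace{3mm}
Here is the plan. In Section \ref{s2} we deduce Theorem \ref{t1} from a statement about
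monoidal categories, Theorem \ref{t3}. Its two ingredients are developed in Sections
\ref{s3} and \ref{s4}, and are combined in Section \ref{s5}. In Section \ref{s6} we
check the hypothesis of Theorem \ref{t3} for finite tensor categories, prove Theorem
\ref{t2}, and show by an example that the hypothesis cannot be weakened to smoothness.

\vspace{5mm}
\section{Resolvable monoidal categories}
\label{s2}

We begin by fixing the language. Unless we speak of abelian categories, a {\em category}
is a small idempotent complete stable $k$-linear $\infty$-category. Functors are exact
and $k$-linear, and $\Hom$ and $\Nat$ denote the $k$-modules of morphisms and of natural
transformations. We write $\hC$ for the ind-completion of $\C$, and $\boxtimes$ for the
tensor product of categories over $k$. For these notions see \cite{ha}, \cite{hss}.

The {\em diagonal} of $\C$ is the object $\Delta$ of the ind-completion of
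$\C^{op}\boxtimes\C$ determined by
$$\Hom(X\boxtimes X',\Delta)=\Hom(X',X).$$
Let $T$ be a functor from $\C^{op}\boxtimes\C$ to a presentable stable $k$-linear
$\infty$-category. Its {\em coend} $\int^Y T(Y,Y)$ is the value at $\Delta$ of the colimit
preserving extension of $T$. The identity of an object $X$ gives a map
$X\boxtimes X\to\Delta$, and hence a map $T(X,X)\to\int^YT(Y,Y)$. In particular, we have
$$\HH(\C)=\int^Y\Hom(Y,Y),$$
and every object $X$ has a class $[X]\in\pi_0\HH(\C)$. This class is additive in cofiber
sequences. For $\C=\Perf(R)$, the diagonal is the bimodule $R$, and
$\HH(\C)=\HH(R/k)$.

The functor $\HH$ is symmetric monoidal \cite{hss}. So if $\C$ is monoidal, $\HH(\C)$ is a
ring with unit $[\one]$. The map $\End(\one)\to\HH(\C)$ is multiplicative on homotopy
groups, since composition and tensor product agree on endomorphisms of the unit.

A monoidal category is {\em rigid} if its objects have duals on both sides. We write
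$X^\vee$ for the dual which comes with maps $\one\to X\otimes X^\vee$ and
$X^\vee\otimes X\to\one$. For $X,Y\in\C$ and $A,B\in\hC$ there are equivalences, natural
in all variables (\cite{ha}, Section 4.6.1),
\begin{align}
\Hom(A\otimes X,B)&\simeq\Hom(A,B\otimes X^\vee),\label{e1}\\
\Hom(X^\vee\otimes A,B)&\simeq\Hom(A,X\otimes B),\label{e2}\\
(X\otimes Y)^\vee&\simeq Y^\vee\otimes X^\vee.\label{e3}
\end{align}
We put
$$DY=Y^{\vee\vee},\qquad V=\int^Y Y\otimes Y^\vee\in\hC.$$

\vspace{3mm}
\noindent
{\bf Definition:}
An object $X$ of a monoidal category is {\em commuting} if the functors $X\otimes -$ and
$-\otimes X$ are equivalent. No compatibility of this equivalence with tensor products is
required. A rigid monoidal category $\C$ is {\em resolvable} if $\Delta$ lies in the thick
subcategory generated by the objects
\begin{equation}
\label{egen}
W\otimes_k(X\boxtimes X'),
\end{equation}
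where $W$ is a $k$-module, $X$ is any object of $\C$, and $X'$ is a commuting object.

\begin{theorem}
\label{t3}
Let $\C$ be a resolvable rigid monoidal category.
\begin{enumerate}
\item If $M\in\hC$ and $M\otimes V=0$, then $M=0$.
\item If $N$ is a $k$-module and $N\otimes_k\HH(\C)=0$, then $N\otimes_k\End(\one)=0$.
\item If $[\one]=0$ in $\pi_0\HH(\C)$, then $\C=0$.
\end{enumerate}
\end{theorem}

We shall prove this in Section \ref{s5}. To apply it, we need to pass to quotients. By an
{\em ideal} we mean a thick subcategory closed under tensoring with arbitrary objects on
either side. If $\C$ is generated by $\one$, every thick subcategory is an ideal. We write
$\C/\I$ for the idempotent completion of the Verdier quotient by $\I$.

\begin{lemma}
\label{lquot}
Let $\I$ be an ideal in a rigid monoidal category $\C$. Then $\C/\I$ is rigid monoidal, and
the quotient functor $q$ is monoidal. Moreover, $q$ preserves commuting objects, and
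$q^{op}\boxtimes q$ takes the diagonal of $\C$ to the diagonal of $\C/\I$. In particular, if
$\C$ is resolvable, so is $\C/\I$.
\end{lemma}

\Proof
The functor $\widehat q$ on ind-completions is a localization whose kernel is closed under
tensor products on both sides. The monoidal structure therefore descends (\cite{ha},
Proposition 2.2.1.9). Monoidal functors preserve duals, and objects with duals are closed
under retracts, so $\C/\I$ is rigid. An equivalence $X\otimes-\simeq-\otimes X$ descends by
the universal property of the quotient.

The right adjoint of $\widehat q$ is given by $q_*X=\int^Y\Hom(qY,X)\otimes_k Y$, and it is
fully faithful. Hence for $X,X'\in\C/\I$, the $k$-module of maps from $X\boxtimes X'$ to the
image of $\Delta$ is
$$\int^Y\Hom(qY,X)\otimes_k\Hom(X',qY)\simeq\Hom(X',\widehat q\,q_*X)\simeq\Hom(X',X).$$
This identifies the image of $\Delta$ with the diagonal of $\C/\I$.
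\qed

\noindent
{\bf Proof of Theorem \ref{t1}, given Theorem \ref{t3}:}
Since $R$ is an $E_2$-algebra, $\C=\Perf(R)$ is monoidal with unit $R$ (\cite{ha}, Sections
4.8.5 and 7.1.2). It is rigid, because the objects with duals form a thick subcategory
containing the unit. The unit is commuting, and $R\otimes_kW\otimes_kR$ is the object
\eqref{egen} with $X=X'=\one$. So $\C$ is resolvable.

One implication of (1) is Theorem \ref{t3} (2). The other holds because $\HH(R/k)$ is an
$R$-module.

For (2), suppose that $a\in\pi_jR$ maps to zero. Let $\I$ be the thick subcategory generated
by the cone of $a$. In $\C/\I$, the map $a$ is invertible. Its image in the ring
$\pi_*\HH(\C/\I)$ is thus both invertible and zero, so $[\one]=0$ there. By Lemma \ref{lquot}
and Theorem \ref{t3} (3), $\C/\I=0$, that is, $\one\in\I$. Now the natural transformation
$a\otimes-$ has square zero on the cone of $a$, and the objects on which it is nilpotent form
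a thick subcategory. Hence it is nilpotent on $\one$.

For (3), the trace $K(R)\to\HH(R/k)$ is a map of ring spectra \cite{bgt}. So $\HH(R/k)$ is a
retract of $K(R)\wedge\HH(R/k)$. If $E\wedge K(R)=0$, it follows that $E\wedge\HH(R/k)=0$, and
we apply (1) with $N=E\wedge k$.

For (4), let $M$ be a finite cell module with Euler characteristic $\chi$, and let $\I$ be the
thick subcategory it generates. In $\pi_0\HH(\C/\I)$ we have $\chi[\one]=[M]=0$. Since $\chi$
is invertible in this ring, $[\one]=0$. As before, $\I=\C$.
\qed

\vspace{5mm}
\section{The object $V$}
\label{s3}

In this section and the next, $\C$ is any rigid monoidal category. We use the usual rules for
coends. They commute with each other and with colimit preserving functors, and $\Hom(-,Z)$
turns them into ends. For a covariant functor $F$ and a contravariant functor $G$, we have the
Yoneda formulas
\begin{equation}
\label{eyon}
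\int^Y\Hom(Y,X)\otimes_kF(Y)\simeq F(X),\qquad
\int^Y\Hom(X,Y)\otimes_kG(Y)\simeq G(X).
\end{equation}
Finally, $\Nat(F,F')$ is the end of $\Hom(F(Y),F'(Y))$.

The object $V$ has two descriptions. Maps into it are computed by Hochschild homology, and maps
out of it are natural transformations to the double dual.

\begin{lemma}
\label{lin}
We have $\Hom(\one,V)\simeq\HH(\C)$. For every $X\in\C$, there is a map
$$\Hom(X,V)\otimes_k\HH(\C)\to\Hom(X,V)$$
under which $[\one]$ acts as the identity.
\end{lemma}

\Proof
Since $X$ is compact in $\hC$, \eqref{e1} gives
$$\Hom(X,V)\simeq\int^Y\Hom(X,Y\otimes Y^\vee)\simeq\int^Y\Hom(X\otimes Y,Y).$$
For $X=\one$ this is the first claim. For the second, the tensor product of morphisms gives a
natural map
$$\Hom(X\otimes Y_1,Y_2)\otimes_k\Hom(Y_1',Y_2')\to
\Hom(X\otimes Y_1\otimes Y_1',Y_2\otimes Y_2').$$
This is a map of bimodules covering the functor $\otimes:\C\boxtimes\C\to\C$, so it induces a
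map of coends. This is the required map. Acting by $[\one]$ amounts to restricting along
$Y\mapsto Y\boxtimes\one$, and that restriction is the identity of $\C$ and of the bimodule
$\Hom(X\otimes Y_1,Y_2)$.
\qed

\begin{lemma}
\label{lout}
For $M,Z\in\hC$, consider the functors $Y\mapsto M\otimes Y$ and $Y\mapsto Z\otimes DY$ from
$\C$ to $\hC$. Then
$$\Nat(M\otimes-,\,Z\otimes D(-))\simeq\Hom(M\otimes V,Z).$$
\end{lemma}

\Proof
Applying \eqref{e1} with $X=Y'^\vee$, we get
$$\Hom(M\otimes Y,Z\otimes DY')\simeq\Hom(M\otimes Y\otimes Y'^\vee,Z),$$
naturally in $Y$ and $Y'$. Take ends, and use that $M\otimes-$ preserves coends.
\qed

\vspace{5mm}
\section{The conjugation functor}
\label{s4}

Define a functor $\Lambda:\C\to\hC$ by
$$\Lambda(Y)=\int^X X^\vee\otimes Y\otimes X.$$
The map $\one\boxtimes\one\to\Delta$ gives a natural transformation
$$\iota_Y:Y\to\Lambda(Y).$$
For ordinary monoidal categories, $\Lambda$ is the central monad of Day and Street \cite{ds}
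and of Brugui\`eres and Virelizier \cite{bv}, whose algebras form the Drinfeld center. We need
only two of its properties.

\begin{lemma}
\label{lsplit}
The map $\iota_\one:\one\to\Lambda(\one)$ has a retraction.
\end{lemma}

\Proof
By \eqref{e2}, $\Hom(X^\vee\otimes X',\one)\simeq\Hom(X',X)$. Taking ends, we obtain
$$\Hom(\Lambda(\one),\one)\simeq\Nat(Id_\C,Id_\C).$$
Under this equivalence, restriction along $\iota_\one$ becomes evaluation at the object
$\one$. So the identity transformation gives a retraction.
\qed

\begin{lemma}
\label{lrot}
There is an equivalence of functors $\Lambda\simeq\Lambda\circ D$.
\end{lemma}

\Proof
Consider the double coend
\begin{equation}
\label{edouble}
\int^{A}\int^{B}\Hom(B,Y\otimes A)\otimes_k(A^\vee\otimes B),
\end{equation}
which is a functor of $Y$. If we integrate over $B$ first, the first formula of \eqref{eyon}
turns \eqref{edouble} into
$$\int^AA^\vee\otimes Y\otimes A=\Lambda(Y).$$
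On the other hand, $\Hom(B,Y\otimes A)\simeq\Hom(Y^\vee\otimes B,A)$ by \eqref{e2}. If we
integrate over $A$ first, the second formula of \eqref{eyon}, followed by \eqref{e3}, turns
\eqref{edouble} into
$$\int^B(Y^\vee\otimes B)^\vee\otimes B\simeq\int^BB^\vee\otimes Y^{\vee\vee}\otimes B
=\Lambda(DY).$$
All the equivalences used are natural in $Y$.
\qed

\noindent
{\bf Remark:}
Lemma \ref{lrot} is a version of Drinfeld's theorem that the square of the antipode is inner in
the quantum double \cite{drinfeld}. In the language of framed surfaces \cite{dss}, the object
$\Lambda(\one)$ belongs to an annulus embedded in the plane, while $V$ belongs to a cylinder
with its translation invariant framing. The lemma expresses the Dehn twist of the annulus. We
shall not use this interpretation.

\vspace{5mm}
\section{Proof of Theorem \ref{t3}}
\label{s5}

Let $\C$ be resolvable, and suppose that $M\otimes V=0$. Let $\N$ be the full subcategory of
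functors $G:\C\to\hC$ such that
$$\Nat(M\otimes-,G)=0.$$
This is a thick subcategory. By Lemma \ref{lout}, it contains $Z\otimes D(-)$ for every
$Z\in\hC$.

Consider the functor from $\C^{op}\boxtimes\C$ to functors $\C\to\hC$ which sends
$X\boxtimes X'$ to
$$Y\mapsto M\otimes X^\vee\otimes DY\otimes X'.$$
Write $B\mapsto G_B$ for its colimit preserving extension to the ind-completion. By the
definition of $\Lambda$,
$$G_\Delta=M\otimes\Lambda(D(-)).$$
If $B=W\otimes_k(X\boxtimes X')$ with $X'$ commuting, then, naturally in $Y$,
$$G_B(Y)\simeq\bigl(W\otimes_k(M\otimes X^\vee\otimes X')\bigr)\otimes DY.$$
So $G_B\in\N$ for all the objects \eqref{egen}. The objects $B$ with $G_B\in\N$ form a thick
subcategory, and $\C$ is resolvable. Therefore $G_\Delta\in\N$.

By Lemma \ref{lrot}, $G_\Delta\simeq M\otimes\Lambda(-)$. It follows that the natural
transformation
$$M\otimes\iota_Y:M\otimes Y\to M\otimes\Lambda(Y)$$
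is null. Its value at $Y=\one$ has a retraction by Lemma \ref{lsplit}. Hence $M=0$, which proves
(1).

For (2), suppose that $N\otimes_k\HH(\C)=0$, and let $X\in\C$. By Lemma \ref{lin}, the
$k$-module
$$\Hom(X,N\otimes_kV)\simeq N\otimes_k\Hom(X,V)$$
is a retract of $N\otimes_k\Hom(X,V)\otimes_k\HH(\C)$, and so vanishes. Since $\C$ generates
$\hC$, we have $N\otimes_kV=0$. Now (1), applied to $M=N\otimes_k\one$, gives
$N\otimes_k\one=0$. Applying $\Hom(\one,-)$, we get $N\otimes_k\End(\one)=0$.

For (3), if $[\one]=0$, then the ring $\HH(\C)$ is zero. By (2) with $N=k$, we have $\one=0$, and
so $\C=0$.
\qed

\noindent
{\bf Remark:}
For an arbitrary $E_2$-algebra $R$, the bar resolution still exhibits $G_\Delta$ as a sequential
colimit of objects of $\N$. However, $\N$ need not be closed under colimits. This is the only
point at which the finiteness hypothesis of Theorem \ref{t1} enters.

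\vspace{5mm}
\section{The resolvable property for finite tensor categories}
\label{s6}

From now on, $k$ is a field. The following lemma is well known (compare \cite{els}). We include
the proof, since we need the explicit form of the diagonal.

\begin{lemma}
\label{lsmooth}
Let $A$ be a finite-dimensional $k$-algebra whose simple modules have endomorphism ring $k$, and
let $\C=D^b(A)$ be the bounded derived category of finite-dimensional modules. Then $\Delta$ lies
in $\C^{op}\boxtimes\C$, and $\pi_{-n}\HH(\C)\cong\HH_n(A)^*$.
\end{lemma}

\Proof
Put $A^e=A\otimes_kA^{op}$, and let $(-)^*$ denote the linear dual. The functor
$$\C^{op}\boxtimes\C\to D^b(A^e),\qquad X\boxtimes X'\mapsto X'\otimes_kX^*,$$
is fully faithful by the K\"unneth formula. Its image contains all simple bimodules, so it is an
equivalence. We have natural equivalences
$$\Hom_{A^e}(X'\otimes_kX^*,A^*)\simeq(X^*\otimes^L_AX')^*\simeq\Hom_A(X',X).$$
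Thus $\Delta$ is the finite-dimensional bimodule $A^*$.

Next, $\Hom_{A^e}(A,X'\otimes_kX^*)\simeq\Hom_A(X,X')$. So the functor whose coend defines
$\HH(\C)$ is $\Hom_{A^e}(A,-)$. Hence
$$\HH(\C)\simeq\Hom_{A^e}(A,A^*)\simeq(A\otimes^L_{A^e}A)^*.$$
\qed

\noindent
{\bf Proof of Theorem \ref{t2}:}
The category $\C=D^b(H)$ is rigid monoidal. Since $H$ is local, the trivial module $\one=k$ is
the only simple module, and it generates $\C$. By Lemma \ref{lsmooth}, $\Delta$ lies in the thick
subcategory generated by $\one\boxtimes\one$. So $\C$ is resolvable, and $V$ lies in $\C$.

We shall use the following consequence of the long exact sequences. If $P$ lies in the thick
subcategory generated by $Q$, there are constants $c,r$ such that for all integers $n$,
\begin{equation}
\label{egrowth}
\dim\Ext^n_H(k,P)\leq c\sum_{|i|\leq r}\dim\Ext^{n+i}_H(k,Q).
\end{equation}
The same holds with $\Ext^*_H(-,k)$ in place of $\Ext^*_H(k,-)$.

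For (1), let $M$ have dimension prime to $p$, and let $\I$ be the thick subcategory it generates.
A composition series gives $\dim(M)[\one]=[M]=0$ in the $k$-vector space $\pi_0\HH(\C/\I)$. So
$[\one]=0$ there, and $\I=\C$ by Lemma \ref{lquot} and Theorem \ref{t3} (3). Thus $M$ and $k$
generate the same thick subcategory. The statement about complexity follows from the second form
of \eqref{egrowth}.

For (2), we first show that $V$ generates $\C$. Let $\mathcal{L}$ be the localizing subcategory of
$\hC$ generated by $V$. Choose a cofiber sequence $P\to\one\to Q$ with $P\in\mathcal{L}$ and
$\Hom(V,Q)=0$. As $V$ lies in the thick subcategory generated by $\one$, the objects $P\otimes V$
and $Q\otimes V$ lie in the thick subcategories generated by $P$ and by $Q$, respectively. Hence
$P\otimes V\in\mathcal{L}$ and $\Hom(V,Q\otimes V)=0$. But $Q\otimes V$ is the cofiber of
$P\otimes V\to V$, so it also lies in $\mathcal{L}$. Therefore $Q\otimes V=0$, and $Q=0$ by Theorem
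\ref{t3} (1). So $\one\in\mathcal{L}$. Since $\one$ and $V$ are compact, $\one$ lies in the thick
subcategory generated by $V$ (\cite{neeman}, Lemma 2.2).

By Lemmas \ref{lin} and \ref{lsmooth}, $\Ext^n_H(k,V)\cong\HH_n(H)^*$. Now apply \eqref{egrowth}
to the pairs $(k,V)$ and $(V,k)$.
\qed

Suppose now that $k$ is algebraically closed, and let $\A$ be a finite tensor category \cite{eo}.
The projective objects generate an ideal in $D^b(\A)$. We call the quotient by this ideal the
{\em stable category} of $\A$. It is zero if and only if $\A$ is semisimple.

\begin{proposition}
\label{pcartan}
Let $\A$ be a non-semisimple finite tensor category. Suppose that its stable category is generated,
as a thick subcategory, by objects of $\A$ which lift to the Drinfeld center. Then the Cartan matrix
of $\A$ is degenerate over $k$.
\end{proposition}

\Proof
Let $\mathcal{T}$ be the stable category. A half-braiding on $X\in\A$ is in particular an isomorphism
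of the exact functors $X\otimes-$ and $-\otimes X$. So $X$ is commuting in $D^b(\A)$, and hence in
$\mathcal{T}$. By Lemmas \ref{lquot} and \ref{lsmooth}, the diagonal of $\mathcal{T}$ lies in
$\mathcal{T}^{op}\boxtimes\mathcal{T}$. By hypothesis, this category is generated by objects
$X\boxtimes X'$ with $X'$ commuting. So $\mathcal{T}$ is resolvable.

Let $m$ be the determinant of the Cartan matrix. In the Grothendieck group of $\A$, $m$ times the class
of $\one$ is an integral combination of classes of projective objects. Hence $m[\one]=0$ in
$\pi_0\HH(\mathcal{T})$. If $m$ were invertible in $k$, Theorem \ref{t3} (3) would give $\mathcal{T}=0$.
\qed

We conclude by showing that the commuting objects cannot be left out of the definition of a resolvable
category. The example is a quantum linear space \cite{as}. Hopf algebras of this kind were used by Halbig
and Kr\"ahmer \cite{hk} to exhibit related pathologies of the square of the antipode.

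\begin{proposition}
\label{pex}
Over $\mathbb{C}$, there is a non-zero rigid monoidal category $\C'$ whose diagonal is compact and for
which $\HH(\C')=0$.
\end{proposition}

\Proof
Let $\omega$ be a primitive cube root of unity. Let $G\subset\mathbb{F}_3^4$ be the group consisting of
$0$ and the vectors $\pm g_i$, where
$$g_1=(1,0,1,2),\quad g_2=(0,1,1,1),\quad g_3=(2,2,1,0),\quad g_4=(1,2,0,1).$$
Every element of $G$ has a zero coordinate. Define characters of $G$ by
$\chi_j(\gamma)=\omega^{\gamma_j}$. Then $\chi_i(g_i)=\omega$, and $\chi_j(g_i)\chi_i(g_j)=1$ for
$i\neq j$. By \cite{as}, there is a Hopf algebra $H$ of dimension $9\cdot 3^4$, generated by the
group-like elements $\gamma\in G$ and by elements $x_1,\dots,x_4$, with
$$\gamma x_i=\chi_i(\gamma)x_i\gamma,\qquad x_ix_j=\chi_j(g_i)x_jx_i\ \ (i\neq j),\qquad x_i^3=0.$$
The coproduct takes $x_i$ to $x_i\otimes1+g_i\otimes x_i$. The simple $H$-modules are the characters
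of $G$.

For a character $\chi$, let $M_{i,\chi}$ be the module $\mathbb{C}[x_i]/(x_i^3)$, with generator of weight
$\chi$, on which the other $x_j$ act by zero. Tensoring with a character on either side permutes these
modules up to isomorphism. So they generate an ideal $\I$ of $D^b(H)$. Put $\C'=D^b(H)/\I$. Its diagonal is
compact by Lemmas \ref{lquot} and \ref{lsmooth}.

To see that $\C'\neq0$, let $B$ be the subalgebra generated by all the $x_j$, and let $B_i$ be generated by
those with $j\neq i$. Then $B$ is free over $B_i$, and $M_{i,\chi}\cong B\otimes_{B_i}\mathbb{C}$ as a
$B$-module. Both algebras are twisted tensor products of copies of $\mathbb{C}[x]/(x^3)$. By the K\"unneth
formula for such products \cite{bo},
$$\dim\Ext^n_B(M_{i,\chi},\mathbb{C})=\binom{n+2}{2},\qquad
\dim\Ext^n_B(\mathbb{C},\mathbb{C})=\binom{n+3}{3}.$$
The first sequence grows more slowly than the second, so $\one\notin\I$.

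Finally, the complexified Grothendieck group of $D^b(H)$ is the space of functions on $G$. The class of
$M_{i,\chi}$ is $\chi(1+\chi_i+\chi_i^2)$, which is $3\chi$ times the characteristic function of the
subgroup $\{\gamma\in G:\gamma_i=0\}$. These four subgroups cover $G$, so the classes of the $M_{i,\chi}$
span all functions. Hence $[\one]=0$ in $\pi_0\HH(\C')$, and the ring $\HH(\C')$ is zero.
\qed

\end{document}
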